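\documentclass[12pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Emb}{\mathrm{Emb}}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}

\title{Exact homogeneity of the Gurari{\u\i} space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when an operator on a finite dimensional subspace of the Gurari{\u\i} space lies within a prescribed error of a bijective isometry. The error may be the least possible one, or zero. As a consequence, we classify the orbits of unit vectors and of embeddings of finite dimensional polyhedral spaces.
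\end{abstract}

\section{Introduction}

A separable Banach space $F$ is a \emph{Gurari{\u\i} space} if, for all finite dimensional spaces $W\subseteq Z$ and all $\gamma>0$, each isometry $W\to F$ extends to an operator $u\colon Z\to F$ with $(1+\gamma)^{-1}\norm z\le\norm{u(z)}\le(1+\gamma)\norm z$. Here isometries are linear and need not be onto. Such a space exists by Gurari{\u\i}~\cite{Gur} and is unique by Lusky~\cite{Lus}; we denote it by $\G$. Kubi\'s and Solecki~\cite[Theorem~1.1]{KS} derived uniqueness from a homogeneity theorem. If $E,F$ are Gurari{\u\i} spaces, $X\subseteq E$ is finite dimensional, and an operator $f\colon X\to F$ satisfies $(1+\eps)^{-1}<\norm{f(x)}<1+\eps$ on the unit sphere, then $\norm{h\rest X-f}<\eps$ for some bijective isometry $h\colon E\to F$.

The room left by the strict inequalities is essential. For instance, no bijective isometry moves a smooth point to a non-smooth one. Exact conclusions have been obtained under additional hypotheses. Lusky~\cite{Lus} pointed out that the smooth unit vectors form one orbit. Fonf and Wojtaszczyk~\cite{FW} proved exact extension theorems assuming uniqueness of Hahn--Banach extensions. Ben Yaacov and Henson~\cite{BH} showed that the embeddings of a given space over which $\G$ is atomic, if there are any, form one orbit, the generic one. In another direction, Lupini~\cite[Theorem~1.2]{Lup} showed that symmetric affine homeomorphisms between closed proper bifaces of the dual ball of $\G$ extend to the ball, in analogy with the Poulsen simplex~\cite{LOS}. This prescribes $h$ on a quotient, but does not prescribe its value at any non-zero vector.

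In this note we give a necessary and sufficient condition for the existence of a bijective isometry $h\colon E\to F$ with
\begin{equation}\label{goal}
\norm{h(x)-f(x)}\le\sigma(x)\qquad(x\in X),
\end{equation}
where $f\colon X\to F$ is any operator and $\sigma$ is any seminorm on $X$. The case $\sigma=\eps\norm\cdot$ is the endpoint of the theorem of Kubi\'s and Solecki. The case $\sigma=0$ is the problem of exact extension, for all orbits. The condition is established in Section~\ref{S:proof}. Section~\ref{S:orbits} applies it to the classification of orbits, and Section~\ref{S:inf} shows why $X$ has to be finite dimensional.

The statement requires a few definitions. Scalars are real or complex, and $\T$ is the set of scalars of modulus one. The dual unit ball $B_E^*$ always carries the weak$^*$ topology. Call $M\subseteq B_E^*$ \emph{facial} if it is compact, $\T$-invariant, consists of functionals of norm one, and is a union of faces of $B_E^*$. The empty set is facial. A \emph{matching} is a homeomorphism $\tau\colon M\to N$ between facial sets $M\subseteq B_E^*$ and $N\subseteq B_F^*$ that commutes with $\T$ and is such that $\tau$ and $\tau^{-1}$ are affine on every convex subset of their domains.

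Clearly \eqref{goal} implies
\begin{equation}\label{nec}
\bigl|\,\norm{f(x)}-\norm x\,\bigr|\le\sigma(x)\qquad(x\in X).
\end{equation}
Assume \eqref{nec}. We call $\phi\in B_E^*$, respectively $\psi\in B_F^*$, \emph{critical} if for some non-zero $x\in X$
\[
|\phi(x)|=\norm{f(x)}+\sigma(x),\quad\text{respectively}\quad
|\psi(f(x))|=\norm x+\sigma(x).
\]
This can happen only if equality holds in \eqref{nec} at $x$ and the functional attains the norm of $x$, respectively of $f(x)$. The critical functionals form facial sets $\Gamma_E$ and $\Gamma_F$. Finally, $\phi\in B_E^*$ and $\psi\in B_F^*$ are \emph{partners} if
\[
|\phi(x)-\psi(f(x))|\le\sigma(x)\qquad(x\in X).
\]

\begin{tw}\label{main}
Let $E,F$ be Gurari{\u\i} spaces, $X\subseteq E$ a finite dimensional subspace, $f\colon X\to F$ a linear operator, and $\sigma$ a seminorm on $X$. There is a bijective isometry $h\colon E\to F$ satisfying \eqref{goal} if and only if \eqref{nec} holds and there is a matching $\tau\colon M\to N$ such that
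\begin{enumerate}
\item[\rm(a)] $\Gamma_E\subseteq M$ and $\Gamma_F\subseteq N$;
\item[\rm(b)] $\phi$ and $\tau(\phi)$ are partners for each $\phi\in M$;
\item[\rm(c)] if $\phi_n\to\phi\in\Gamma_E$ in $B_E^*$, then the $\phi_n$ have partners converging to $\tau(\phi)$; if $\psi_n\to\psi\in\Gamma_F$ in $B_F^*$, then the $\psi_n$ have partners converging to $\tau^{-1}(\psi)$.
\end{enumerate}
For every such $\tau$, one can choose $h$ so that $h^*\rest N=\tau^{-1}$. Condition {\rm(c)} may be omitted if $\dim X=1$, or if the scalars are real and $X$ and $f[X]$ are polyhedral.
\end{tw}

Under the hypotheses of \cite[Theorem~1.1]{KS}, there is $\eps'<\eps$ such that \eqref{nec} holds strictly for $x\ne0$ with $\sigma=\eps'\norm\cdot$. Then nothing is critical, so that theorem is the case of the empty matching.

For a unit vector $x$, let $\Phi_x$ be the face of the dual ball consisting of all $\phi$ with $\phi(x)=1$.

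\begin{wn}\label{vectors}
Let $x,y\in\G$ be unit vectors, and let $\eps>0$.
\begin{enumerate}
\item[\rm(i)] Some bijective isometry of $\G$ maps $x$ to $y$ if and only if $\Phi_x$ and $\Phi_y$ are affinely homeomorphic.
\item[\rm(ii)] Some bijective isometry $h$ of $\G$ satisfies $\norm{h(x)-(1+\eps)y}\le\eps$ if and only if $\Phi_y$ is affinely homeomorphic to a closed face of $\Phi_x$.
\end{enumerate}
\end{wn}

We shall see in Theorem~\ref{orbits} that, over the reals, the sets $\Phi_x$ are exactly the non-empty metrizable Choquet simplices. That theorem gives a similar list of orbits for each finite dimensional polyhedral space. It also shows that (c) is indispensable for each non-polyhedral one.

\section{Proof of the homogeneity criterion}\label{S:proof}

We shrink the relation of being partners until it becomes the graph of the adjoint of an isometry. This is a dual version of the use of approximate isometries in~\cite{BY}. As in~\cite{KS}, each step amalgamates two spaces by pairing their functionals and then applies the Gurari{\u\i} property. The latter is used in the form noted in~\cite{BH}, the density of realized types. The main point is that no step enlarges the error $\sigma$.

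Fix Gurari{\u\i} spaces $E,F$ and a matching $\tau\colon M\to N$. Both dual balls are compact and metrizable. Call $R\subseteq B_E^*\times B_F^*$ \emph{good} if it is closed, absolutely convex, contains the graph of $\tau$, and satisfies the following conditions, as well as their mirror images for $R^{-1}$ and $\tau^{-1}$.
\begin{enumerate}
\item[(R1)] There are finite dimensional $A\subseteq E$ and $W\subseteq F$ such that membership of $(\phi,\psi)\in B_E^*\times B_F^*$ in $R$ depends only on $\phi\rest A$ and $\psi\rest W$.
\item[(R2)] For each $\phi\in B_E^*$ there is $\psi$ with $(\phi,\psi)\in R$. If $\phi\notin M$, one can take $\norm\psi<1$.
\item[(R3)] Let $(\phi,\psi)\in R$, where $\phi\notin M$ or $\psi=\tau(\phi)$. If $\phi_n\to\phi$ in $B_E^*$, then there are $\psi_n\to\psi$ with $(\phi_n,\psi_n)\in R$.
\end{enumerate}

\begin{lm}\label{start}
Assume \eqref{nec}, {\rm(a)} and {\rm(b)}. If {\rm(c)} holds, then the set of all pairs of partners is good. In the two cases named at the end of Theorem~\ref{main}, {\rm(c)} holds automatically.
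\end{lm}

\begin{proof}
Only (R2) and (R3) need proof. Consider the compact absolutely convex subsets of $X^*$
\[
P=B_X^*,\qquad P'=\{\psi\circ f\colon\psi\in B_F^*\},\qquad
\Sigma=\{p\colon|p|\le\sigma\}.
\]
Their support functions are $\norm x$, $\norm{f(x)}$ and $\sigma(x)$. Thus \eqref{nec} says that $P\subseteq P'+\Sigma$ and $P'\subseteq P+\Sigma$, that is, every functional has a partner.

Suppose $\phi$ is not critical. Then $|\phi(x)|<\norm{f(x)}+\sigma(x)$ on the compact unit sphere of $X$, so $\phi\rest X$ is an interior point of $P'+\Sigma$. Hence $\phi\rest X\in r(P'+\Sigma)$ for some $r<1$, and $\phi$ has a partner of norm less than one. Moreover, if $\phi_n\to\phi$ in $B_E^*$, we can write
\begin{equation}\label{mix}
\phi_n\rest X=(1-t_n)\,\phi\rest X+t_np_n,\qquad
p_n\in P'+\Sigma,\quad t_n\in[0,1],\quad t_n\to0.
\end{equation}
Pick $\chi_n\in B_F^*$ with $p_n\in\chi_n\circ f+\Sigma$. For any partner $\psi$ of $\phi$, the functionals $(1-t_n)\psi+t_n\chi_n$ are partners of the $\phi_n$ and converge to $\psi$. If $\phi$ is critical, then $\phi\in M$, and (R3) at $\phi$ is given by (c). The mirror conditions follow by exchanging $P$ and $P'$.

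If $P$ is a polytope, then near each of its points it coincides with a cone with apex at that point. So \eqref{mix} can be arranged for every $\phi$, with $p_n\in P$. This gives the first half of (c), and the second half follows in the same way if $P'$ is a polytope. If $\dim X=1$ and $\phi_n\to\phi\in\Gamma_E$, then $\phi_n\rest X=z_n\,\phi\rest X$ with $|z_n|\le1$ and $z_n\to1$, and we use the partners $z_n\tau(\phi)$. The same works for $\Gamma_F$.
\end{proof}

\begin{lm}\label{measure}
A probability measure $\mu$ on $B_F^*$ whose barycenter lies in $N$ is carried by a compact convex subset of $N$.
\end{lm}

\begin{proof}
Let $\Phi\subseteq N$ be a face containing the barycenter. If $V$ is a closed convex neighborhood of a point of the support of $\mu$, then the barycenter of the normalized restriction of $\mu$ to $V$ lies in $V\cap\Phi$. So the support is contained in $\overline\Phi\subseteq N$.
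\end{proof}

\begin{lm}\label{shrink}
Let $R$ be good, $e\in E$ and $\delta>0$. There is $e'\in F$ such that
\[
R'=\{(\phi,\psi)\in R\colon|\phi(e)-\psi(e')|\le\delta\}
\]
is good.
\end{lm}

\begin{proof}
Let $m$ be a continuous scalar function on $B_F^*$ such that $m(\psi)=\tau^{-1}(\psi)(e)$ for $\psi\in N$.

\emph{Step 1. There is a compact $\T$-invariant set $D\subseteq R$ that projects onto both balls and satisfies}
\begin{equation}\label{pinch}
|\phi(e)-m(\psi)|\le\delta/2\quad\text{whenever }(\phi,\psi)\in D\text{ and }\psi\in N.
\end{equation}
Fix a compatible metric on $B_F^*$, the distance to the empty set being infinite. Consider the increasing compact sets
\[
D_n=\{(\phi,\psi)\in R\colon \operatorname{dist}(\psi,N)\ge1/n\ \text{ or }\ |\phi(e)-m(\psi)|\le\delta/2\}.
\]
Suppose that for each $n$ some $\phi_n$ lies outside the first projection of $D_n$. Pass to a subsequence with $\phi_n\to\phi$. If $\phi\in M$, put $\psi=\tau(\phi)$, so that $\phi(e)=m(\psi)$. Otherwise use (R2) to find $(\phi,\psi)\in R$ with $\norm\psi<1$, so that $\psi\notin N$. In both cases the sequence $\psi_n\to\psi$ given by (R3) satisfies $(\phi_n,\psi_n)\in D_n$ for large $n$, a contradiction.

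Similarly, suppose that $\psi_n$ lies outside the second projection of $D_n$ and that $\psi_n\to\psi$ along a subsequence. If $\psi\in N$, the mirror image of (R3) gives a contradiction. If $\psi\notin N$, the mirror image of (R2) does. Thus some $D_n$ projects onto both balls. Since $m$ commutes with $\T$ on $N$, the set $D=\T D_n$ is as required.

\emph{Step 2. Candidates for $e'$.} The two coordinates embed $E$ and $F$ isometrically into $C(D)$. Let $W$ be as in (R1), and let $W\subseteq W_1\subseteq W_2\subseteq\cdots$ be finite dimensional subspaces of $F$ with dense union. Let $Z_k$ be the span of $W_k$ and $e$ in $C(D)$. Choose $u_k\colon Z_k\to F$ by the Gurari{\u\i} property, with $\gamma=1/k$, so that $u_k$ is the identity on $W_k$. Put $e_k=u_k(e)$. These vectors are bounded and have the following property.
\begin{enumerate}
\item[$(*)$] Suppose that, along a subsequence, $\psi_k\to\psi$ in $B_F^*$ and $\psi_k(e_k)\to c$. Then $c=\phi(e)$ for some $\phi$ with $(\phi,\psi)\in R$. If $\psi\in N$, then $|c-m(\psi)|\le\delta/2$.
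\end{enumerate}
Indeed, $|\lambda c+\psi(w)|\le\norm{\lambda e+w}_{C(D)}$ for all scalars $\lambda$ and all $w\in\bigcup_kW_k$, hence for all $w\in F$. By the separation theorem, $(c,\psi)$ belongs to the closed convex hull of the compact $\T$-invariant set $\{(\phi'(e),\psi')\colon(\phi',\psi')\in D\}$. So some probability measure $\mu$ on $D$ has a barycenter $(\phi,\psi)$ with $\phi(e)=c$. This barycenter is in $R$. If $\psi\in N$, Lemma~\ref{measure} shows that the second marginal of $\mu$ is carried by a compact convex subset of $N$. On this set $m$ is continuous and affine, so $m(\psi)=\int m(\psi')\,d\mu$. Integrating \eqref{pinch} completes the proof of $(*)$.

\emph{Step 3. For all large $k$, the set
\[
U_k=\{(\phi,\psi)\in R\colon|\phi(e)-\psi(e_k)|<\delta\}
\]
contains the graph of $\tau$ and projects onto both balls.} For each of these three assertions we assume failure for infinitely many $k$, and we pass to convergent subsequences freely.

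If $\psi_k\in N$ and $|m(\psi_k)-\psi_k(e_k)|\ge\delta$, then passing to the limit contradicts $(*)$.

Suppose $\psi_k$ lies outside the second projection of $U_k$, with $\psi_k\to\psi$ and $\psi_k(e_k)\to c$. If $\psi\notin N$, take $\phi$ from $(*)$. If $\psi\in N$, take $\phi=\tau^{-1}(\psi)$. In both cases $|\phi(e)-c|\le\delta/2$, and the mirror image of (R3) gives $\phi_k\to\phi$ with $(\phi_k,\psi_k)\in R$. These pairs are eventually in $U_k$, a contradiction.

Suppose $\phi_k$ lies outside the first projection of $U_k$, with $\phi_k\to\phi$. If $\phi\in M$, then (R3) gives $\psi_k\to\tau(\phi)$ with $(\phi_k,\psi_k)\in R$. By $(*)$, these pairs are eventually in $U_k$. So we may assume $\phi\notin M$. By (R2) and (R3), there are $r<1$ and pairs $(\phi_k,\chi_k)\in R$ such that $\chi_k$ converges to a functional of norm less than $r$. Then $\norm{\chi_k\rest W}\le r$ for large $k$. By (R1) and the Hahn--Banach theorem, we may replace $\chi_k$ by a functional of norm at most $r$, keeping $(\phi_k,\chi_k)\in R$.

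Choose $\psi_k$ with $(\phi_k,\psi_k)\in D$. Evaluation at this point of $D$, composed with $u_k^{-1}$, extends to $\psi_k'\in F^*$ with
\[
\norm{\psi_k'}\le1+1/k,\qquad \psi_k'\rest W=\psi_k\rest W,\qquad \psi_k'(e_k)=\phi_k(e).
\]
For large $k$ put $t_k=1/(k(1-r))\le1$ and $\psi_k''=(1-t_k)\psi_k'+t_k\chi_k$. Then $\norm{\psi_k''}\le1$, and $\psi_k''$ agrees on $W$ with $(1-t_k)\psi_k+t_k\chi_k$. By convexity and (R1), $(\phi_k,\psi_k'')\in R$. Also
\[
|\phi_k(e)-\psi_k''(e_k)|\le t_k(\norm e+\norm{e_k})\to0,
\]
which is again a contradiction.

\emph{Step 4. Conclusion.} Fix $k$ as in Step 3 and put $e'=e_k$. The set $R'$ is closed, absolutely convex, contains $U_k$, and satisfies (R1). The remaining argument is symmetric in the two coordinates, so we give it for the first.

Given $\phi$, choose $\chi$ with $(\phi,\chi)\in U_k$. If $\phi\notin M$, also choose $(\phi,\chi')\in R$ with $\norm{\chi'}<1$. For small $t>0$, the functional $(1-t)\chi+t\chi'$ has norm less than one and is $R'$-related to $\phi$. This proves (R2).

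Let $(\phi,\psi)\in R'$ and $\phi_n\to\phi$ be as in (R3). Let $\Lambda$ be the set of limits of convergent sequences $(\psi_n)$ with $(\phi_n,\psi_n)\in R'$. It is closed, by a diagonal argument. If $(\phi,\psi)\in U_k$, then $\psi\in\Lambda$ by (R3) for $R$, after altering finitely many terms. Otherwise $\phi\notin M$, since $U_k$ contains the graph of $\tau$. In that case $(\phi,(1-t)\psi+t\chi)\in U_k$ for $0<t\le1$, whence $(1-t)\psi+t\chi\in\Lambda$. Letting $t\to0$ gives $\psi\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $h$ satisfies \eqref{goal}, then $h^*(\psi)$ and $\psi$ are partners for every $\psi\in B_F^*$. Hence the restriction of $(h^*)^{-1}$ to $\Gamma_E\cup h^*[\Gamma_F]$ is a matching satisfying (a), (b) and (c).

Conversely, let $\tau$ be given, and let $R_0$ be the set of pairs of partners. It is good by Lemma~\ref{start}, which also accounts for the last sentence of the theorem. Apply Lemma~\ref{shrink} and its mirror image alternately, to all vectors from countable dense subsets of $E$ and $F$ and all rational $\delta>0$. This produces good sets $R_0\supseteq R_1\supseteq\cdots$. Their intersection $K$ contains the graph of $\tau$ and, by compactness, projects onto both balls.

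Thus $E$ and $F$ embed isometrically into $C(K)$. By construction each image lies in the closure of the other, so they coincide. This defines a bijective isometry $h\colon E\to F$ with $h^*(\psi)=\phi$ for all $(\phi,\psi)\in K$. In particular, $h^*\rest N=\tau^{-1}$. Since $K\subseteq R_0$, we have $|\psi(h(x)-f(x))|\le\sigma(x)$ for all $\psi\in B_F^*$ and $x\in X$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{vectors}]
We treat (i) as the case $\eps=0$. Let $X$ be the span of $x$, let $f(x)=(1+\eps)y$, and let $\sigma=\eps\norm\cdot$. Then $\Gamma_F=\T\Phi_y$, while $\Gamma_E$ is $\T\Phi_x$ for $\eps=0$ and is empty for $\eps>0$. An affine homeomorphism of a closed face $\Psi\subseteq\Phi_x$ onto $\Phi_y$ extends to a matching $\T\Psi\to\T\Phi_y$ satisfying (b). It satisfies (a) if $\eps>0$ or $\Psi=\Phi_x$, and then Theorem~\ref{main} applies.

Conversely, if $\norm{h(x)-(1+\eps)y}\le\eps$, then $\psi(h(x))=1$ for $\psi\in\Phi_y$. So $h^*[\Phi_y]$ is a closed face of $\Phi_x$, and it equals $\Phi_x$ if $h(x)=y$.
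\end{proof}

\section{On orbits of the isometry group}\label{S:orbits}

From now on scalars are real. A \emph{Lindenstrauss space} is a Banach space whose dual is isometric to an $L_1$ space. We use three classical results.
\begin{itemize}
\item Each of the following properties characterizes Lindenstrauss spaces $L$ \cite{Lin}. First, finitely many pairwise intersecting closed balls in $L$ have a common point. Second, for finite dimensional $W\subseteq Z$, each operator $W\to L$ extends to $Z$ with an arbitrarily small increase of norm. The space $\G$ and all spaces $C(K)$ are examples.
\item A proper closed face of the dual ball of a Lindenstrauss space is a Choquet simplex~\cite{Laz}.
\item On a Choquet simplex, if $a\le b$, where $a$ is convex and upper semicontinuous and $b$ is concave and lower semicontinuous, then some continuous affine function lies between $a$ and $b$ (Edwards~\cite{Edw}).
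\end{itemize}

Wojtaszczyk~\cite{Woj} proved that each separable Lindenstrauss space is isometric to a $1$-complemented subspace of $\G$. We need a version with unique Hahn--Banach extensions. The construction is modeled on the representing matrices of~\cite{LL}.

\begin{lm}\label{hull}
For each separable Lindenstrauss space $L$ there are a Gurari{\u\i} space $\widetilde L\supseteq L$ and a contractive projection $P\colon\widetilde L\to L$ such that $\psi=\psi\circ P$ whenever $\norm\psi=\norm{\psi\rest L}=1$. Moreover, some $v\in\widetilde L$ satisfies $\norm{z+v}=\max\{\norm z,1\}$ for all $z\in L$.
\end{lm}

\begin{proof}
Put $L_0=L$ and $L_{n+1}=L_n\oplus_\infty\R$. Identify $z\in L_n$ with $(z,\phi_n(z))\in L_{n+1}$, where $\phi_0=0$ and the functionals $\phi_n\in L_n^*$, all of norm less than one, are specified below. Let $\widetilde L$ be the completion of $\bigcup_nL_n$, and let $v=(0,1)\in L_1$. The coordinate projections of $L_n=L\oplus_\infty\ell_\infty^n$ onto $L$ are compatible and define $P$. On $L_n$, a functional $\psi$ of norm at most one has the form $(\chi,\lambda_0,\dots,\lambda_{n-1})$ with $\norm\chi+\sum_i|\lambda_i|\le1$, and
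\[
\psi\rest L=\chi+\sum_i\lambda_i\,\phi_i\rest L.
\]
If this has norm one, then all $\lambda_i$ vanish. So $\psi=\psi\circ P$.

Once $L_k$ is defined, fix a countable weak$^*$ dense subset $\Omega_k$ of the open unit ball of $L_k^*$. By bookkeeping and the Hahn--Banach theorem, arrange that for every $k$ and all $\omega_1,\dots,\omega_l\in\Omega_k$ there is $n\ge k$ with $\phi_{n+i-1}\rest L_k=\omega_i$ for $1\le i\le l$. Then $z\in L_k$ is identified with $(z,\omega_1(z),\dots,\omega_l(z))\in L_n\oplus_\infty\ell_\infty^l=L_{n+l}$.

To check the Gurari{\u\i} property, take finite dimensional $W\subseteq\widetilde L$ and $Z\supseteq W$, a projection $\pi\colon Z\to W$, and $0<\gamma<1/2$. Choose $\beta_1,\dots,\beta_l\in Z^*$ of norm less than one with $\max_i|\beta_i|>1-\gamma$ on the unit sphere. For a large $k$, choose an injective operator $r\colon W\to L_k$ so close to the inclusion that
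\[
\norm r<1+\gamma,\qquad\norm{(\id-r)\circ\pi}<\gamma,\qquad\norm{\beta_i\circ r^{-1}}<1.
\]
Each $\beta_i\rest W$ is then a limit of functionals $\omega\circ r$ with $\omega\in\Omega_k$. After a small perturbation of the $\beta_i$, we may assume $\beta_i\rest W=\omega_i\circ r$ with $\omega_i\in\Omega_k$. Take $n$ as above. As $L_k$ is a Lindenstrauss space, $r$ extends to $\bar r\colon Z\to L_k$ with $\norm{\bar r}<1+\gamma$. The operator $w=(\bar r,\beta_1,\dots,\beta_l)\colon Z\to L_n\oplus_\infty\ell_\infty^l$ also extends $r$. Therefore $u=w+(\id-r)\circ\pi$ is the identity on $W$, and $(1-2\gamma)\norm z\le\norm{u(z)}\le(1+2\gamma)\norm z$.
\end{proof}

Let $X\ne0$ be finite dimensional, and let $S$ be the unit sphere of $X^*$. The \emph{boundary} of an isometry $f\colon X\to L$ is the facial set
\[
\partial f=\{\psi\in B_L^*\colon\norm{\psi\circ f}=1\},
\]
together with the map $\psi\mapsto\psi\circ f$ onto $S$. An \emph{isomorphism} of boundaries is a matching that commutes with these maps. By Lemma~\ref{hull}, passing from $L$ to $\widetilde L$ does not change the boundary: $P^*$ is an isomorphism whose inverse is restriction to $L$.

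For polyhedral $X$, boundaries can be described without reference to an ambient space. A \emph{simplicial cover} of $S$ consists of a compact metrizable space $N$, a continuous surjection $\pi\colon N\to S$, a continuous involution $z\mapsto-z$ of $N$ with $\pi(-z)=-\pi(z)$, and the structure of a Choquet simplex on the compact space $N_\Phi=\pi^{-1}[\Phi]$ for each non-empty proper face $\Phi$ of $B_X^*$. We require $\pi$, the involution, and the inclusions $N_\Psi\subseteq N_\Phi$ to be affine on these simplices. Isomorphisms of covers are homeomorphisms over $S$ preserving all this structure. If $\dim X=1$, a cover amounts to a single non-empty metrizable Choquet simplex.

\begin{lm}\label{covers}
Let $X$ be polyhedral. Up to isomorphism, the boundaries of isometries $X\to\G$ are precisely the simplicial covers of $S$.
\end{lm}

\begin{proof}
In a boundary, each $N_\Phi$ is a proper closed face of $B_\G^*$, hence a simplex. Conversely, let $N$ be a cover. Let $L\subseteq C(N)$ consist of the odd functions that are affine on each $N_\Phi$. The formula $f(x)(z)=\pi(z)(x)$ defines an isometry $f\colon X\to L$.

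We first prove an extension principle. Let $a\le b$ be continuous functions on $N$, with $a$ convex on each $N_\Phi$ and $b(z)=-a(-z)$. Let $N'$ be a symmetric, possibly empty, union of some of the $N_\Phi$. Let $m$ be a continuous odd function on $N'$, affine on these simplices, with $a\le m\le b$. Then $m$ extends to an element of $L$ lying between $a$ and $b$.

There are finitely many faces, so it suffices to extend $m$ over one more pair $\pm N_\Phi$. The set $N'\cap N_\Phi$ is a finite union of closed faces of $N_\Phi$, on each of which $m$ is affine. Hence, if we replace both $a$ and $b$ by $m$ on this set, we obtain an upper semicontinuous convex function and a lower semicontinuous concave function on $N_\Phi$. Edwards' theorem gives the extension to $N_\Phi$. Oddness defines it on the disjoint set $-N_\Phi$.

If $m_i\in L$ and $r_i\ge0$ satisfy $\norm{m_i-m_j}\le r_i+r_j$, apply the principle with $N'=\emptyset$, $a=\max_i(m_i-r_i)$ and $b=\min_i(m_i+r_i)$. It gives a common point of the corresponding balls, so $L$ is a Lindenstrauss space. Applied with constant $a$ and $b$, it shows that each continuous affine function on $N_\Phi$ extends to an element of $L$. Since $f[X]$ separates the fibers of $\pi$, it follows that $L$ separates the points of $N$.

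Thus evaluation embeds $N$ into $\partial f$, preserving the structure. The evaluations form a compact symmetric norming set, so each $\psi\in B_L^*$ is represented by a probability measure on $N$. If $\psi\circ f$ lies in a proper face $\Phi$, this measure is carried by $N_\Phi$, and $\psi$ is evaluation at its barycenter. So $\partial f$ is isomorphic to $N$. Finally, pass to $\widetilde L$.
\end{proof}

The group of bijective isometries of $\G$ acts by composition on the set $\Emb(X,\G)$ of isometries $X\to\G$.

\begin{tw}\label{orbits}
Let $X\ne0$ be a finite dimensional real space.
\begin{enumerate}
\item[\rm(i)] If $X$ is polyhedral, then $f\mapsto\partial f$ induces a bijection between the orbits in $\Emb(X,\G)$ and the isomorphism classes of simplicial covers of $S$.
\item[\rm(ii)] If $X$ is not polyhedral, then there are two elements of $\Emb(X,\G)$ that have isomorphic boundaries and lie in different orbits.
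\end{enumerate}
\end{tw}

\begin{proof}
(i) Given $f,g\in\Emb(X,\G)$, apply Theorem~\ref{main} to $g\circ f^{-1}$ with $\sigma=0$. The critical sets are $\partial f$ and $\partial g$, and an isomorphism between them satisfies (a) and (b). So $f$ and $g$ are in the same orbit exactly when their boundaries are isomorphic. Each convex subset of a boundary lies in some $N_\Phi$, so isomorphisms of boundaries are the same as isomorphisms of covers. Now use Lemma~\ref{covers}.

(ii) Exposed points are dense among the extreme points of $B_X^*$ by Straszewicz's theorem, so there are infinitely many of them. Choose exposed points $p_n\to p\in S$ with $p_n\ne\pm p$. Choose $x_n\in X$ exposing $p_n$, scaled so that
\[
p_n(x_n)=\norm{x_n}\ge|p(x_n)|+n\qquad(n\ge1).
\]
Put $q_n=(1-1/(n\norm{x_n}))\,p_n$. Then $\norm{q_n}<1$ and $q_n\to p$. With $c$ denoting the space of convergent sequences, let
\[
L=C(S)\oplus_\infty\R,\qquad L'=C(S)\oplus_\infty c.
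\]
Regard $X$ as a subspace of $L$ through $x\mapsto(x,p(x))$, and of $L'$ through $x\mapsto(x,(q_n(x))_n)$. Let $e=(0,1)\in L$ and $e'=(0,(1,1,\dots))\in L'$. Then
\begin{equation}\label{gap}
\norm{x_n+e}=\norm{x_n},\qquad\norm{x_n+e'}\ge\norm{x_n}+1-1/n.
\end{equation}

A functional in the boundary of $X\subseteq L'$ has no mass on the individual coordinates of $c$, because $\norm{q_n}<1$. So the adjoint of the operator $(g,z)\mapsto(g,\lim_nz_n)$ from $L'$ to $L$ is an isomorphism of the two boundaries. Under it $e'$ and $e$ define the same function. By Lemma~\ref{hull}, the same holds for the boundaries of $X$ in $\widetilde{L'}$ and in $\widetilde L$. We identify all these boundaries with one set $N$.

Suppose that a bijective isometry $h\colon\widetilde{L'}\to\widetilde L$ is the identity on $X$. Then $h^*$ induces an automorphism of $N$. The points of $N$ that are not interior to a segment in $N$ are the signed evaluations $\pm\delta_s$, $s\in S$, and $\pm\delta_*$, where $\delta_*$ is the last coordinate of $L$. The automorphism permutes them homeomorphically. As $\dim X\ge2$, only $\pm\delta_*$ are isolated among them. Each of these two is fixed, since they have different restrictions to $X$. Consequently $h(e')-e$ vanishes at all of these points. By the Krein--Milman theorem, applied to the faces $\Phi_x$ with $x\in X$, it vanishes on $N$.

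Let $\psi_n\in B_{\widetilde L}^*$ norm $x_n+h(e')$. Since $\norm{x_n}\to\infty$, all cluster points of $(\psi_n)$ are in $N$. Therefore $\psi_n(h(e')-e)\to0$, and
\[
\norm{x_n+e'}=\psi_n(x_n+h(e'))\le\norm{x_n+e}+o(1),
\]
contrary to \eqref{gap}.
\end{proof}

\section{On infinite dimensional subspaces}\label{S:inf}

Boundaries make sense for infinite dimensional $X$, although they are no longer compact. For every such $X$, conditions (a), (b) and (c) fail to give even an approximate extension.

\begin{tw}
Let $X$ be a separable infinite dimensional real Banach space. There are Gurari{\u\i} spaces $E,F$ containing $X$ and an odd homeomorphism $\tau$ between the two boundaries, affine on convex sets in both directions, that satisfies {\rm(a)}, {\rm(b)} and {\rm(c)} for $f=\id_X$ and $\sigma=0$, while $\norm{h\rest X-\id_X}\ge1$ for every bijective isometry $h\colon E\to F$.
\end{tw}

\begin{proof}
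By universality of $\G$ (see \cite[Section~3]{KS}), $\Emb(X,\G)$ is non-empty. It is a Polish space under pointwise convergence. For $e\in\G$ and $\delta>0$, consider the open set of all $g$ such that $\norm{g(x)+e}>1+\norm e-\delta$ for some unit vector $x\in X$. We show that it is dense.

Fix $g\in\Emb(X,\G)$ and a finite dimensional $X_0\subseteq X$. Let $\phi\in B_\G^*$ norm $e$. By adding to $\phi\circ g$ a multiple of a non-zero functional vanishing on $X_0$, we get $p\in X^*$ with $\norm p=1$ and $p=\phi\circ g$ on $X_0$. Define isometries $j=(\id,\phi)$ on $\G$ and $g'=(g,p)$ on $X$, with values in $\G\oplus_\infty\R$. Then $g'=j\circ g$ on $X_0$, and $\sup_{\norm x=1}\norm{g'(x)+j(e)}=1+\norm e$. By universality and \cite[Theorem~1.1]{KS}, there is an isometry $w\colon\G\oplus_\infty\R\to\G$ with $w\circ j$ as close as we wish to the identity on $g[X_0]+\R e$. Then $w\circ g'$ belongs to our open set and is close to $g$ on $X_0$.

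By Baire's theorem, we can therefore place $X$ in $E=\G$ so that
\[
\sup_{x\in X,\ \norm x=1}\norm{x+e}=1+\norm e\qquad(e\in E).
\]
Take $F=\widetilde E$, $P$ and $v$ from Lemma~\ref{hull}, and let $\tau$ be $P^*$ restricted to the boundary. Conditions (a) and (b) are clear. For (c), use the partners $\phi_n\circ P$ and $\psi_n\rest E$. If $h\colon E\to F$ is a bijective isometry, the last formula with $e=h^{-1}(v)$ gives $\sup_{\norm x=1}\norm{h(x)+v}=2$. But $\norm{x+v}=1$ for all unit vectors $x\in X$. Hence $\norm{h\rest X-\id_X}\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} I. Ben Yaacov, \emph{Fra\"\i ss\'e limits of metric structures}, J. Symb. Log. 80 (2015), 100--115.

\bibitem{BH} I. Ben Yaacov, C. W. Henson, \emph{Generic orbits and type isolation in the Gurarij space}, Fund. Math. 237 (2017), 47--82.

\bibitem{Edw} D. A. Edwards, \emph{S\'eparation des fonctions r\'eelles d\'efinies sur un simplexe de Choquet}, C. R. Acad. Sci. Paris 261 (1965), 2798--2800.

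\bibitem{FW} V. P. Fonf, P. Wojtaszczyk, \emph{Characteristic properties of the Gurariy space}, Israel J. Math. 203 (2014), 109--140.

\bibitem{Gur} V. I. Gurari{\u\i}, \emph{Spaces of universal placement, isotropic spaces and a problem of Mazur on rotations of Banach spaces} (Russian), Sibirsk. Mat. Zh. 7 (1966), 1002--1013.

\bibitem{KS} W. Kubi\'s, S. Solecki, \emph{A proof of uniqueness of the Gurari{\u\i} space}, Israel J. Math. 195 (2013), 449--456.

\bibitem{Laz} A. J. Lazar, \emph{The unit ball in conjugate $L_1$ spaces}, Duke Math. J. 39 (1972), 1--8.

\bibitem{LL} A. J. Lazar, J. Lindenstrauss, \emph{Banach spaces whose duals are $L_1$ spaces and their representing matrices}, Acta Math. 126 (1971), 165--193.

\bibitem{Lin} J. Lindenstrauss, \emph{Extension of compact operators}, Mem. Amer. Math. Soc. 48 (1964).

\bibitem{LOS} J. Lindenstrauss, G. Olsen, Y. Sternfeld, \emph{The Poulsen simplex}, Ann. Inst. Fourier (Grenoble) 28 (1978), 91--114.

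\bibitem{Lup} M. Lupini, \emph{Fra\"\i ss\'e limits in functional analysis}, Adv. Math. 338 (2018), 93--174.

\bibitem{Lus} W. Lusky, \emph{The Gurarij spaces are unique}, Arch. Math. (Basel) 27 (1976), 627--635.

\bibitem{Woj} P. Wojtaszczyk, \emph{Some remarks on the Gurarij space}, Studia Math. 41 (1972), 207--210.

\end{thebibliography}

\end{document}
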